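\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal Separation and Basin Radius of Gradient EM\\ for Multi-component Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to universal constants, the separation and the initialization that population gradient EM needs on a mixture of $M$ standard Gaussians in $\bR^d$ with known weights. Let $R$ be the smallest distance between the means, $\kappa$ the ratio of the extreme weights, and $\ell=\min\{d,\log M\}$. Let the step size be $\eta/\pi_{\max}$ with $0<\eta\le1$. If $R\ge C\sqrt{\ell+\log\kappa}$, the algorithm converges linearly from every initialization within $R/2-O(\sqrt L)$ of the true means, where $L$ is the \emph{median} of $\ell$, $\log\kappa$ and $\log(2+\ell+\eta R)$. We prove that both conditions are optimal in the worst case. For equal weights the radius is at least $R/2-O(\sqrt{\log R})$, whatever $M$ and $d$ are. The conjecture of Segol and Nadler that the full radius $R/2$ can be attained is false for gradient EM.
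\end{abstract}

\section{Introduction}

The Expectation-Maximization (EM) algorithm \cite{DLR} is the standard method for fitting a mixture model. It alternates between computing the posterior probabilities of the hidden labels and maximizing the resulting lower bound on the log-likelihood. Gradient EM \cite{Lange,BWY} replaces the maximization by a single ascent step. Classical theory gives convergence to stationary points \cite{Wu}, but does not say from which initializations the true parameter is reached.

Balakrishnan, Wainwright and Yu \cite{BWY} gave an explicit basin of attraction for two equally weighted Gaussians, and the global behavior in that case is described in \cite{XHM,DTZ}. With three or more components there are bad local maxima \cite{Jin}. In high dimension, random initialization can fail even when extra components are fitted \cite{Zhang}. The basic question for general mixtures is therefore local.

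Yan, Yin and Sarkar \cite{YYS} treated $M$ components in $\bR^d$ with arbitrary known weights. They proved that population gradient EM converges from the radius $R_{\min}/2-\tilde O(\sqrt{\min\{d,M\}})$ once the separation is $R_{\min}=\tilde\Omega(\sqrt{\min\{d,M\}})$. A similar result for EM is in \cite{ZLS}. Kwon and Caramanis \cite{KC} reduced the separation for EM to order $\sqrt{\log(M\kappa)}$, with radius $R_{\min}/16$; here $\kappa$ is the ratio of the largest weight to the smallest. The strongest result we know for gradient EM is that of Segol and Nadler \cite{SN}. In the present notation it needs separation of order $\sqrt{\log(M\kappa)}$ and gives the radius
\begin{equation}\label{eq:SN}
R_{\min}/2-O\big(\sqrt{\log M+\log\kappa+\log R_{\min}}\big).
\end{equation}
They conjectured that, at separation $C\sqrt{\log(M/\pi_{\min})}$, every initialization strictly within half the distance to the nearest mean succeeds. They also raised the possibility that constant separation is enough at the population level.

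Regev and Vijayaraghavan \cite{RV} showed that separation $o(\sqrt{\log M})$ forces a super-polynomial sample size. This says nothing about the population iteration. They also designed a Newton-type method which, for equal weights and a very accurate initialization, works at separation $C\sqrt{\min\{d,\log M\}}$.

In this paper we find the optimal form of the population theorem of \cite{YYS}. The right separation has order $\sqrt{\min\{d,\log M\}+\log\kappa}$. Above it, the sum of three logarithms in \eqref{eq:SN} can be replaced by a median of three terms, and by nothing smaller. Below it, the worst-case radius is bounded by a constant, and it can be exponentially small.

Near the truth we use the gradient stability argument of \cite{BWY,YYS}, exponential bounds on posterior weights of the kind used in \cite{KC,SN}, and the packing idea of \cite{RV}. The new work is near the boundary of the basin, where the error need not decrease at every step and one has to follow the whole trajectory. The lower bounds come from four explicit constructions. One of them is a mixture over a group orbit, a model whose likelihood is studied in \cite{FSWW,KB}. It uses the Gilbert--Varshamov argument and a second moment estimate in the spirit of soft covering \cite{Wyner}.

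Section~\ref{sec:setup} fixes the notation and Section~\ref{sec:main} states the results. Sections~\ref{sec:local} and~\ref{sec:lower} give the main steps of the convergence proof and of the lower bounds. Complete proofs are in the appendices.

\section{Problem Setup and Notations}\label{sec:setup}

Let $\phi$ be the density of $N(0,I_d)$, and let $\pi_1,\dots,\pi_M>0$ be known weights, $M\ge2$. For $\mu=(\mu_1,\dots,\mu_M)$ put
\[
p_\mu(x)=\sum_i\pi_i\phi(x-\mu_i),\qquad w_i(x;\mu)=\frac{\pi_i\phi(x-\mu_i)}{p_\mu(x)}.
\]
The observation $X$ has density $p_{\mu^*}$, with distinct means $\mu_i^*$. Maximizing the population log-likelihood is the same as minimizing $\KL(\mu):=\KL(p_{\mu^*}\|p_\mu)$. By comparing characteristic functions, the global maximizers are exactly the relabelings of $\mu^*$ that preserve the weights.

We call $N(\mu_j^*,I_d)$ \emph{cluster} $j$ and write $\bE_j$ for expectation under it. We call the estimate $\mu_i$ \emph{center} $i$. The \emph{share} that center $i$ takes of cluster $j$, and the \emph{pull} of that cluster on it, are
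\[
P_{ji}=\bE_j\,w_i(X;\mu),\qquad V_{ji}=\bE_j[w_i(X;\mu)(X-\mu_i)].
\]
With $Q(\mu'|\mu)=\bE\sum_iw_i(X;\mu)\log\phi(X-\mu_i')$, population gradient EM with step size $s>0$ iterates the continuous map
\begin{equation}\label{eq:update}
\mu_i^+=\mu_i+s[\nabla Q(\mu|\mu)]_i=\mu_i+s\,\bE[w_i(X;\mu)(X-\mu_i)]=\mu_i+s\sum_j\pi_jV_{ji}.
\end{equation}
The iterates are denoted by $\mu^t$.

\subsection{Notations}

Let $R_{ij}=\|\mu_i^*-\mu_j^*\|$, $R_i=\min_{j\ne i}R_{ij}$ and $R_{\min}=\min_iR_i$. The letter $R$ denotes a lower bound on $R_{\min}$. The errors are $a_i=\|\mu_i-\mu_i^*\|$ and $\cE(\mu)=\max_ia_i$. We set
\[
\kappa=\frac{\pi_{\max}}{\pi_{\min}},\qquad \ell=\min\{d,\log M\},\qquad \eta=s\pi_{\max},\qquad \sigma=s\pi_{\min},\qquad \nu=\eta R,
\]
and
\[
L=\operatorname{median}\big\{\ell,\ \log\kappa,\ \log(2+\ell+\nu)\big\}.
\]
Note that $\ell\ge\log2$ and $\log 2\le L\le\max\{\ell,\log\kappa\}$. Throughout, $Z$ is a standard Gaussian vector, and $c,C$ are positive universal constants that may change from line to line.

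\section{Main Results}\label{sec:main}

We first state the convergence theorem, and then show that neither of its hypotheses can be improved.

\subsection{Local convergence for population gradient EM}

\begin{theorem}[Convergence for population gradient EM]\label{th:main}
There are universal constants $C_0,C_1,c>0$ such that the following holds whenever
\begin{equation}\label{eq:sep}
R_{\min}\ge R\ge C_0\sqrt{\ell+\log\kappa}.
\end{equation}
\begin{enumerate}
\item[(a)] Let $s\le2/(\pi_{\min}+\pi_{\max})$ and $\Delta\ge C_0\sqrt{\ell+\log\kappa}$. If $\|\mu_i^0-\mu_i^*\|\le R_i/2-\Delta$ for all $i$, then
\[
\cE(\mu^t)\le\big(1-s\pi_{\min}(1-e^{-c\Delta^2})\big)^t\,\cE(\mu^0)\qquad\text{for all }t\ge0.
\]
\item[(b)] Let $s\le1/\pi_{\max}$. If $\cE(\mu^0)\le R/2-C_1\sqrt L$, then
\[
\cE(\mu^t)\le\frac R2\big(1-s\pi_{\min}(1-e^{-cR^2})\big)^{t-T_0}\qquad\text{for all }t\ge T_0=\Big\lceil\frac{20\ell^2}{s\pi_{\min}}\Big\rceil .
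\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) includes the step size $2/(\pi_{\min}+\pi_{\max})$ of \cite{YYS}. The rate then takes their form $(\pi_{\max}-\pi_{\min}+2\gamma)/(\pi_{\max}+\pi_{\min})$, with $\gamma=\pi_{\min}e^{-c\Delta^2}$. Compared with \cite{SN}, $\log M$ is replaced by $\min\{d,\log M\}$ and the term $\log R_{\min}$ in \eqref{eq:SN} disappears. In fixed dimension with comparable weights, constant separation suffices for any number of components.
\end{remark}

\subsection{Optimality of the radius}

\begin{definition}[Worst-case basin radius]
Fix $M,d,\kappa,R$ and $0<\eta\le1$. Consider all mixtures in $\bR^d$ with at most $M$ components, weight ratio at most $\kappa$, and $R_{\min}\ge R$. Let $\rho$ be the supremum of the numbers $a$ such that, for every such mixture and every $\mu^0$ with $\cE(\mu^0)\le a$, gradient EM with $s=\eta/\pi_{\max}$ converges to a global maximizer of the likelihood.
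\end{definition}

Always $\rho\le R/2$, because two equally weighted centers started at the same point never separate.

\begin{theorem}[The radius is optimal]\label{th:radius}
Let $M\ge3$, $d\ge2$, $R\ge C_0\sqrt{\ell+\log\kappa}$ and $L\ge C$. Then
\[
R/2-C_1\sqrt L\ \le\ \rho\ \le\ R/2-c\sqrt L .
\]
\end{theorem}

\begin{remark}
For equal weights $L=O(\log R)$. If moreover $d\ge\log M$ and $R=C_0\sqrt{\log M}$, then
\[
\rho=R/2-\Theta(\sqrt{\log\log M})
\]
for every $\eta\in(0,1]$. So for equal weights a single separation constant gives $\rho/R\to1/2$, which is an asymptotic form of the conjecture in \cite{SN}. The conjecture as stated is false for gradient EM, for every fixed $\eta\in(0,1]$, already with three components in the plane (Proposition~\ref{prop:triangle}).
\end{remark}

\subsection{Optimality of the separation}

\begin{theorem}[The separation is optimal]\label{th:sep}
Let $M\ge4$, $d\ge2$ and $0<\eta\le1$.
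\begin{enumerate}
\item[(a)] If $1\le R\le c\sqrt\ell$, then $\rho\le e^{-c\ell}$, even when $\kappa=1$.
\item[(b)] If $1\le R\le c\sqrt{\log\kappa}$, then $\rho\le CR/\sqrt{\log\kappa}$, even when $M=4$ and $d=2$.
\end{enumerate}
\end{theorem}

\begin{remark}
As $R$ increases through a constant-factor window around $\sqrt{\ell+\log\kappa}$, the radius therefore jumps from $O(1)$ to at least $R/4$. The two examples also apply to EM itself and to the step size of \cite{YYS}, since the proof uses only symmetry and Lemma~\ref{lem:descent}.
\end{remark}

\section{Local Convergence of Population Gradient EM}\label{sec:local}

This section lists the steps towards Theorem~\ref{th:main}; the proofs are in Appendix~\ref{app:local}. Assume \eqref{eq:sep}, and fix radii $r_i$ with $R\le r_i\le R_i$. We will take $r_i=R_i$ for part (a) and $r_i=R$ for part (b). Put
\[
\bA(\lambda)=\{\mu:a_i\le\lambda r_i\ \forall i\},\qquad h_{ij}=R_{ij}-a_i-a_j,\qquad \tau=e^{-R^2/20000},\qquad B=13\sqrt{\ell+\log\kappa}.
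\]
Away from the boundary, the gradient stability condition holds with a very small constant.

\begin{theorem}[Gradient stability]\label{th:gs}
For $\mu\in\bA(0.45)$ and every $i$,
\[
\big\|[\nabla Q(\mu|\mu)-\nabla Q(\mu|\mu^*)]_i\big\|\le\pi_{\min}\tau\,\cE(\mu).
\]
If also $s\le2/(\pi_{\min}+\pi_{\max})$, then $\cE(\mu^+)\le(1-\sigma+\sigma\tau)\cE(\mu)$.
\end{theorem}

Near the boundary, a center can take a sizeable share of another cluster.

\begin{definition}
For $\mu\in\bA(1/2)$ and $i\ne j$ let $b_{ij}=\|\mu_i-\mu_j^*\|-a_j$, so that $b_{ij}\ge h_{ij}\ge0$. We say that $i$ \emph{contests} $j$, and write $i\to j$, if $b_{ij}<R_{ij}/20$. Let $J_i=\{j:i\to j\text{ or }j\to i\}$.
\end{definition}

\begin{lemma}\label{lem:geom}
Let $\mu\in\bA(1/2)$.
\begin{enumerate}
\item[(i)] If $j\in J_i$, then $a_i,a_j>0.45R_{ij}$, and hence $r_i,r_j>0.9R_{ij}$.
\item[(ii)] $J_i$ is contained in a set of at most $4^\ell$ indices that does not depend on $\mu$.
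\item[(iii)] Each center contests at most one cluster.
\end{enumerate}
\end{lemma}

\begin{lemma}[One step]\label{lem:step}
Let $\mu\in\bA(1/2)$. Then
\begin{equation}\label{eq:step1}
a_i^+\le|1-s\pi_i|\,a_i+\sigma\tau+5r_i\sum_{j\in J_i}s\max\{\pi_i,\pi_j\}e^{-h_{ij}^2/16}.
\end{equation}
If $\eta\le1$, then also, with an empty maximum read as zero,
\begin{equation}\label{eq:step2}
a_i^+\le\max\{a_i,r_i/4\}+2\sigma\tau+5\eta r_i\max_{j\in J_i}e^{-h_{ij}^2/16}.
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:inner}
Let $s\le2/(\pi_{\min}+\pi_{\max})$ and $\mu^0\in\bA(1/2)$. Suppose that $h_{ij}\ge h\ge B$ at time $0$ for all $i\ne j$. Then for all $i$ and $t$,
\[
a_i^{t+1}\le\big(1-\sigma+\sigma e^{-h^2/32}\big)a_i^t+\sigma\tau\le(1-\sigma/2)a_i^t+\sigma\tau .
\]
\end{proposition}

Proposition~\ref{prop:inner} and Theorem~\ref{th:gs} give part (a). The median in part (b) arises because any one of its three arguments can be ignored.
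\begin{itemize}
\item Proposition~\ref{prop:inner} does not involve $\log(2+\ell+\nu)$.
\item The weights can be ignored because a heavy cluster pulls strongly only for a short time. Its own center returns to it at a speed proportional to its weight.
\item The quantity $\ell$ can be ignored because of Lemma~\ref{lem:geom}(iii). A center may lose almost all of its cluster to many others and stall, but on average there are few contests per center. The stall ends before the drift allowed by \eqref{eq:step2} can accumulate.
\end{itemize}

\section{Lower Bounds}\label{sec:lower}

The constructions are analyzed in Appendix~\ref{app:lower}. An example in a lower dimension embeds in $\bR^d$, since coordinates in which all means and centers vanish remain zero under \eqref{eq:update}.

In the first example, one step pushes a light center past a midpoint. A still lighter center then takes over its cluster.

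\begin{proposition}\label{prop:triangle}
If $M\ge3$, $d\ge2$, $N\ge C$, $\kappa\ge100N$ and $\nu\ge N$, then $\rho\le R/2-\frac12\sqrt{\log N}$.
\end{proposition}

In the second, four clusters form a square. Additional centers shield each of them from its own center, and the four centers move to the next corner.

\begin{proposition}\label{prop:square}
Let $R\ge C_0\sqrt{\ell+\log\kappa}$. If $\Lambda\ge C$, $\ell\ge C\Lambda^2$ and $\max\{\nu,\kappa,\ell\}\ge e^{\Lambda^2}$, then $\rho\le R/2-\Lambda/1000$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:radius}]
The first inequality is Theorem~\ref{th:main}(b), as $L$ is nondecreasing in $M$ and $\kappa$. At least two of the three numbers defining $L$ are at least $L$. If $\ell\ge L$, it follows that $\max\{\nu,\kappa,\ell\}\ge e^{L/2}$, and Proposition~\ref{prop:square} applies with $\Lambda^2=cL$. If $\ell<L$, then $\kappa\ge e^L$ and $\nu\ge e^L-2-L$, and Proposition~\ref{prop:triangle} applies with $N=e^{L/2}$.
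\end{proof}

Theorem~\ref{th:sep} rests on the ascent property of EM, in the following form.

\begin{lemma}\label{lem:descent}
Let $\mu_i^+=\mu_i+s_i\bE[w_i(X;\mu)(X-\mu_i)]$, where $0\le s_i\bE w_i(X;\mu)\le2$ for all $i$. Then $\KL\le\KL(\mu)$ on the whole segment from $\mu$ to $\mu^+$.
\end{lemma}

We take a mixture that is invariant under a group of sign changes, and initialize by reversing one small coordinate of the means. Below the separation threshold this hardly changes the density. Every symmetric path back to the truth passes through a point where some coordinate vanishes, and there the divergence is larger than at the start. By Lemma~\ref{lem:descent} the iterates cannot cross such a point.

\section{Concluding Remarks}

We have determined the order of the separation that population gradient EM needs, and the order of the gap between its worst-case basin radius and $R/2$, for all step sizes up to $1/\pi_{\max}$. The constants are not optimized, and we do not treat the sample-based iteration. The lower bounds require $d\ge2$. They show that a ball contains a failing initialization; we do not claim that such initializations have positive measure in every example.

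\appendix

\section{Accompanying Lemmas}

We use three standard facts \cite{BLM,Tsy}.
\begin{itemize}
\item (Gaussian concentration.) If $F$ is $\beta$-Lipschitz, then $\Pr(F(Z)-\bE F(Z)\ge t)\le e^{-t^2/(2\beta^2)}$ for $t\ge0$.
\item (Sudakov's bound and the maximal inequality.) If $z_1,\dots,z_N$ are unit vectors at mutual distance at least $1$, then $c\sqrt{\log N}\le\bE\max_k\ip{Z,z_k}\le\sqrt{2\log N}$.
\item For densities $f,g$, both $\frac12\|f-g\|_1^2$ and $\int(\sqrt f-\sqrt g)^2$ are at most $\KL(f\|g)$, and $\KL(f\|g)\le\int(f-g)^2/g$.
\end{itemize}

\begin{lemma}\label{lem:share}
If $b=\|\mu_i-\mu_j^*\|-\|\mu_k-\mu_j^*\|\ge0$, then $P_{ji}\le\max\{1,\pi_i/\pi_k\}e^{-b^2/8}$.
\end{lemma}
\begin{proof}
Assume $b>0$. Let $S=\|\mu_i-\mu_j^*\|+\|\mu_k-\mu_j^*\|\ge\|\mu_i-\mu_k\|$ and $\theta=b/(2S)\le1/2$. For $X=\mu_j^*+Z$,
\[
w_i\le\min\{1,w_i/w_k\}\le(w_i/w_k)^\theta=(\pi_i/\pi_k)^\theta\exp\big(-\theta bS/2+\theta\ip{Z,\mu_i-\mu_k}\big).
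\]
The exponential has mean at most $\exp(-\theta bS/2+\theta^2S^2/2)=e^{-b^2/8}$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $0\le f\le1$ and $P=\bE f(Z)>0$. Then $\|\bE f(Z)Z\|$ is at most each of
\[
\sqrt P,\qquad P\sqrt{2\log(1/P)},\qquad Pr/4+e^{-r^2/64}\quad(r>0).
\]
In particular $\|\bE f(Z)(y+Z)\|\le\sqrt P\,(\|y\|+1)$ for every vector $y$.
\end{lemma}
\begin{proof}
Let $v$ be a unit vector. The first bound is the Cauchy--Schwarz inequality for $\bE f(Z)\ip{Z,v}$. Jensen's inequality gives $\exp(\lambda\bE[f\ip{Z,v}]/P)\le\bE[fe^{\lambda\ip{Z,v}}]/P\le e^{\lambda^2/2}/P$, and optimizing $\lambda$ gives the second. For the third, use the second if $P\ge e^{-r^2/32}$ and the first otherwise.
\end{proof}

\begin{lemma}\label{lem:pack}
Assume \eqref{eq:sep}. For each $i$ and $n\ge1$, at most $(2n+1)^d$ indices $j$ have $R_{ij}<nR$. Moreover
\[
\sum_{j\ne i}e^{-R_{ij}^2/8000}\le\tau^2\qquad\text{and}\qquad3\kappa^{3/2}\tau\le1 .
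\]
\end{lemma}
\begin{proof}
The open balls of radius $R/2$ about the means are disjoint, so the count follows by comparing volumes. Hence at most $\min\{M,(2n+3)^d\}\le5^{n\ell}$ indices have $nR\le R_{ij}<(n+1)R$. For large $C_0$ the sum is at most $\sum_{n\ge1}5^{n\ell}e^{-n^2R^2/8000}\le\sum_{n\ge1}e^{-nR^2/9000}\le\tau^2$. The last inequality follows directly from \eqref{eq:sep}.
\end{proof}

\section{Proofs in Section~\ref{sec:local}}\label{app:local}

Write $\delta_i=\mu_i-\mu_i^*$. If $s\le2/(\pi_{\min}+\pi_{\max})$, then $|1-s\pi_i|\le1-\sigma$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{th:gs}]
The vector to be bounded is $\bE[(w_i(X;\mu)-w_i(X;\mu^*))(X-\mu_i)]$. For $0\le u\le1$ let $\mu^u=\mu^*+u\delta\in\bA(0.45)$. With the $w$'s evaluated at $\mu^u$,
\[
\frac{d}{du}w_i=\sum_{j\ne i}w_iw_jY_j,\qquad Y_j=\ip{X-\mu_i^u,\delta_i}-\ip{X-\mu_j^u,\delta_j}.
\]
Fix a unit vector $v$, an index $j\ne i$ and a cluster $k$. Let $D=\max\{R_{ki},R_{kj}\}\ge R$, where $R_{kk}=0$. The points $\mu_i,\mu_i^u,\mu_j^u$ are within $1.5D$ of $\mu_k^*$. So under $\bE_k$ the $L^4$ norms of $\ip{X-\mu_i,v}$ and $Y_j$ are at most $2D$ and $4D\cE(\mu)$. Lemma~\ref{lem:share}, with $b\ge D/10$, gives $\bE_kw_iw_j\le\kappa e^{-D^2/800}$. By H\"older's inequality,
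\[
\bE_k\big|w_iw_jY_j\ip{X-\mu_i,v}\big|\le8D^2\sqrt\kappa\,e^{-D^2/1600}\cE(\mu)\le\sqrt\kappa\,e^{-(R_{ki}^2+R_{kj}^2)/8000}\cE(\mu).
\]
By Lemma~\ref{lem:pack}, the sum of the last exponential over all $k$ and all $j\ne i$ is at most $\tau^2+\tau^2(1+\tau^2)\le3\tau^2$. Integrating over $u$ gives the bound $3\pi_{\max}\sqrt\kappa\,\tau^2\cE(\mu)\le\pi_{\min}\tau\cE(\mu)$. The second claim follows because $\bE[w_i(X;\mu^*)(X-\mu_i)]=\pi_i\bE_i[X-\mu_i]=-\pi_i\delta_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
(i) We have $h_{ij}<R_{ij}/20$, so $a_i+a_j>0.95R_{ij}$. Each of $a_i,a_j$ is at most $R_{ij}/2$.

(ii) Consider the indices $j\ne i$ with $r_i,r_j>0.9R_{ij}$. They satisfy $R_j>0.9r_i$ and $R_{ij}<r_i/0.9$. The balls of radius $0.45r_i$ about their means are disjoint and lie in a ball of radius $1.6r_i$. Their number is at most $\min\{M,4^d\}\le4^\ell$.

(iii) If $i\to j$, then $\|\mu_i-\mu_j^*\|<0.55R_{ij}$. By the parallelogram law,
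\[
\|2\mu_i-\mu_i^*-\mu_j^*\|^2=2a_i^2+2\|\mu_i-\mu_j^*\|^2-R_{ij}^2\le0.105R_{ij}^2<R_{ij}^2/9 .
\]
If also $i\to k$ with $k\ne j$, this gives $R_{jk}<(R_{ij}+R_{ik})/3$. But (i) gives $R_{jk}\ge(r_j+r_k)/2>0.45(R_{ij}+R_{ik})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Substituting $w_i=1-\sum_{j\ne i}w_j$ in $V_{ii}$, we get
\[
\delta_i^+=(1-s\pi_i)\delta_i+s\sum_{j\ne i}\Big(\pi_jV_{ji}-\pi_i\bE_i[w_j(X;\mu)(X-\mu_i)]\Big).
\]
Lemmas~\ref{lem:share} and~\ref{lem:moment} bound the norms of the two terms in the bracket by
\[
2R_{ij}\max\{\pi_i,\pi_j\}e^{-b_{ij}^2/16}\qquad\text{and}\qquad2R_{ij}\max\{\pi_i,\pi_j\}e^{-b_{ji}^2/16}.
\]
By Lemma~\ref{lem:pack}, the terms in which the relevant $b$ is at least $R_{ij}/20$ add up to at most $\pi_{\max}\sum_{j\ne i}4R_{ij}e^{-R_{ij}^2/6400}\le\pi_{\min}\tau$. In all other terms $j\in J_i$, so $4R_{ij}\le5r_i$. Since $b_{ij},b_{ji}\ge h_{ij}$, this proves \eqref{eq:step1}.

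For \eqref{eq:step2}, keep $V_{ii}$ whole. Since $s\pi_iP_{ii}\le1$, Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:own}
\|\delta_i+s\pi_iV_{ii}\|\le(1-s\pi_iP_{ii})a_i+s\pi_i\big(P_{ii}r_i/4+e^{-r_i^2/64}\big)\le\max\{a_i,r_i/4\}+\sigma\tau .
\end{equation}
The clusters not contested by $i$ add at most $\sigma\tau$. There is at most one contested cluster $j$, and it adds at most $5\eta r_ie^{-h_{ij}^2/16}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inner}]
Since $\ell\ge\log2$, we have
\begin{equation}\label{eq:B}
12\kappa4^\ell\le e^{5(\ell+\log\kappa)}\le e^{B^2/32},\qquad e^{-B^2/32}\le1/20 .
\end{equation}
Suppose that $a_i^t\le\max\{a_i^0,1\}$ for all $i$, as is true for $t=0$. Then $\mu^t\in\bA(1/2)$. If $j\in J_i$ at time $t$, Lemma~\ref{lem:geom}(i) gives $5r_i\le12a_i^t$ and $a_i^t,a_j^t>1$. The latter implies $h_{ij}\ge h$ at time $t$. So the last term of \eqref{eq:step1} is at most $12\sigma\kappa4^\ell e^{-h^2/16}a_i^t\le\sigma e^{-h^2/32}a_i^t$. This proves the stated inequalities at time $t$. They imply $a_i^{t+1}\le\max\{a_i^t,1\}$, which continues the induction.
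\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\textbf{Part (a).} Take $R=R_{\min}$ and $r_i=R_i$. Proposition~\ref{prop:inner} applies with $h=2\Delta$. If $\cE(\mu^t)\ge1$, it gives
\[
\cE(\mu^{t+1})\le\big(1-\sigma+\sigma(e^{-\Delta^2/8}+\tau)\big)\cE(\mu^t).
\]
If $\cE(\mu^t)<1$, Theorem~\ref{th:gs} gives the same inequality. Since $\Delta\le R/2$ and $\Delta$ is large, $e^{-\Delta^2/8}+\tau\le e^{-c\Delta^2}$.

\medskip\noindent
\textbf{Part (b).} Take $r_i=R$, $\Delta=C_1\sqrt L$ and $\varepsilon=e^{-\Delta^2/16}$. We choose $C_1$ large and then $C_0$ large. In particular $4\le\Delta\le R/4$ and $B\le R/10$. It suffices to find a time $T\le\lceil10\ell^2/\sigma\rceil$ with
\begin{equation}\label{eq:goal}
\cE(\mu^T)\le R/2-B/2 .
\end{equation}
Indeed, Proposition~\ref{prop:inner} then brings the iterate into $\bA(0.45)$ in $\lceil2/\sigma\rceil$ more steps, hence by time $T_0$. From then on Theorem~\ref{th:gs} applies. We distinguish which of the three numbers defining $L$ is the largest.

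\medskip\noindent
\emph{Case 1: $\log(2+\ell+\nu)$ is the largest.} Then $B\le13\sqrt{2L}\le2\Delta$, and \eqref{eq:goal} holds with $T=0$.

\medskip\noindent
\emph{Case 2: $\log\kappa$ is the largest.} Then $\ell\le L$ and $2+\nu\le e^L$. We prove by induction that
\begin{equation}\label{eq:case2}
a_i^t\le(1-s\pi_i)^t(R/2-\Delta)+2\qquad\text{for all }i .
\end{equation}
Assume this up to time $t$. Suppose that $j\in J_i$ at a time $u\le t$, and put $\lambda=s\max\{\pi_i,\pi_j\}\le\eta$. The heavier of the two centers has error above $0.45R$, so \eqref{eq:case2} forces $\lambda u<1$. Hence $(1-\lambda)^u\le1-\lambda u/2$, and at time $u$
\[
h_{ij}\ge2\Delta-4+\lambda uR/8\ge\Delta+\lambda uR/8 .
\]
Summed over all times, the contribution of $j$ to \eqref{eq:step1} is therefore at most
\[
5R\lambda\varepsilon\sum_{u\ge0}e^{-(\lambda Ru/32)^2}\le5\varepsilon(\lambda R+32)\le5\varepsilon(\nu+32).
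\]
Iterating \eqref{eq:step1} and using Lemma~\ref{lem:geom}(ii), we obtain
\[
a_i^{t+1}\le(1-s\pi_i)^{t+1}a_i^0+\tau+5\cdot4^\ell\varepsilon(\nu+32).
\]
The last term is at most $1$ for large $C_1$. This proves \eqref{eq:case2}, and \eqref{eq:goal} holds with $T=\lceil1/\sigma\rceil$.

\medskip\noindent
\emph{Case 3: $\ell$ is the largest.} Then $\kappa,\ell,\nu\le e^L$. Put
\[
\lambda=\min\Big\{1,\frac{\sigma R}{10B}\Big\}\ge\sigma,\qquad T=\lceil10\ell^2/\lambda\rceil\le13\ell^2/\lambda .
\]
Then $T\nu\le13\ell^2\max\{\nu,10\kappa B\}\le e^{CL}$. So for large $C_1$ and $C_0$,
\begin{equation}\label{eq:horizon}
50T\nu\varepsilon\le1,\qquad2T\sigma\tau\le26\ell^2\tau\le1 .
\end{equation}
As long as $\cE(\mu^t)\le R/2-\Delta+2$, all $h_{ij}$ are at least $\Delta$. By \eqref{eq:step2}, $\max\{\cE(\mu^t),R/4\}$ then grows by at most $2\sigma\tau+5\nu\varepsilon$ in the next step. By \eqref{eq:horizon} and induction, $\cE(\mu^t)\le R/2-\Delta+2$ for all $t\le T$.

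Fix a time $t<T$. Let $y_i=(a_i-R/2+2B)_+\le2B$, and let $n_i$ be the number of $j\in J_i$ with $h_{ij}<B$. By \eqref{eq:B}, the other members of $J_i$ contribute at most $\sigma R/20$ to \eqref{eq:step1}. Therefore
\[
a_i^+\le(1-\sigma)a_i+\sigma R/10+5\nu\varepsilon n_i .
\]
Subtract $R/2-2B\ge0.3R$ from both sides. The right side becomes at most $y_i-\sigma R/5+5\nu\varepsilon n_i$. Since $\lambda y_i\le\sigma R/5$,
\begin{equation}\label{eq:y}
y_i^+\le(1-\lambda)y_i+5\nu\varepsilon n_i .
\end{equation}

Fix an index $k$, and define $\omega_i=e^{-R_{ik}/R}$ and $\Phi=\sum_i\omega_iy_i$. If $i\to j$ and $h_{ij}<B$, then $a_i>R/2-B$, so $y_i>B$. Also $R_{ij}<R/0.9$, so $\omega_j\le4\omega_i$. Each $i$ contests at most one $j$, and hence
\[
\sum_i\omega_in_i\le\sum_{i\to j,\ h_{ij}<B}(\omega_i+\omega_j)\le5\Phi/B .
\]
By \eqref{eq:horizon}, $25\nu\varepsilon\le1/(2T)\le\lambda/2$. So \eqref{eq:y} gives $\Phi^+\le(1-\lambda/2)\Phi$.

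Finally, $W=\sum_i\omega_i$ is at most $M$. By Lemma~\ref{lem:pack} it is also at most $\sum_{n\ge1}(3n)^de^{1-n}\le e^23^dd!$. Thus $2W\le e^{5\ell^2}$, and
\[
y_k^T\le\Phi^T\le2BWe^{-\lambda T/2}\le B .
\]
So $a_k^T\le R/2-B$ for every $k$, which proves \eqref{eq:goal}. \qed

\section{Proofs in Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Proposition~\ref{prop:triangle}}

Here $R\ge\nu\ge N$. The symbol $o(\cdot)$ refers to $N\to\infty$, uniformly in $R$ and $\eta$. Take
\[
\mu_1^*=R(\tfrac12,\tfrac{\sqrt3}2),\qquad\mu_2^*=(0,0),\qquad\mu_3^*=(R,0),\qquad(\pi_1,\pi_2,\pi_3)\propto\big(\tfrac1{100N},\tfrac1N,1\big).
\]
The weights are distinct, so $\mu^*$ is the only global maximizer. With $\Delta=\frac12\sqrt{\log N}$ and $a=R/2-\Delta$, start from
\[
\mu_1^0=(1-a/R)\mu_1^*,\qquad\mu_2^0=(a,0),\qquad\mu_3^0=(R+a,0).
\]
Then $\cE(\mu^0)=a$. We show that centers 1 and 2 exchange clusters permanently.

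\medskip\noindent
\emph{The first step.} Let $P=P_{32}$ at time $0$. Lemma~\ref{lem:share} gives $P\le N^{-1/8}$ and $P_{31}\le e^{-cR^2}$. At $X=\mu_3^*+Z$ we have $w_2/w_3=N^{-1}e^{-R(\Delta+Z_1)}$, which is at least $1$ if $Z_1\le-\Delta-1$. Hence
\[
P\ge\tfrac12\big(\Pr(Z_1\le-\Delta-1)-P_{31}\big)\ge N^{-1/4}.
\]
Put $g=P\nu/20$. Then $g\ge\nu^{3/4}/20$, $g=o(\nu)$ and $\Delta+\nu/N=o(g)$.

In \eqref{eq:update}, clusters 1 and 2 move each center by $O(\nu/N)$. Cluster 3 moves center $i$ by $\eta P_{3i}(\mu_3^*-\mu_i)$, up to an error of norm at most $\eta\le\nu/N$. So, with $z=(R/2+10g,0)$,
\[
\|\mu_3^1-\mu_3^*\|\le R/2-\nu/3,\qquad\|\mu_1^1\|\le R/2+g,\qquad\|\mu_2^1-z\|\le g/2 .
\]

\medskip\noindent
\emph{The following steps.} Let $\Sigma$ be the segment from $z$ to $\mu_1^*$, and let $T=\lceil1000N/\eta\rceil$. We claim that for $1\le t\le T$,
\begin{equation}\label{eq:tri}
\begin{gathered}
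\|\mu_3^t-\mu_3^*\|\le\max\Big\{\frac R{20},\frac R2-\frac{t\nu}{50}\Big\},\qquad
\|\mu_1^t\|\le\max\Big\{\frac R{20},\frac R2+g-\frac{(t-1)\nu}{50N}\Big\},\\
\operatorname{dist}(\mu_2^t,\Sigma)\le g .
\end{gathered}
\end{equation}
Assume this up to time $t$. Every point $(1-u)z+u\mu_1^*$ of $\Sigma$ has first coordinate at most $R/2+10g$. Its norm is at least $R/2+6g$: for $u\le1/3$ the first coordinate is that large, and for $u\ge1/3$ the norm is at least $R/\sqrt3$. It follows that centers 1 and 2 are at distance at least $R/2-\nu/100$ from $\mu_3^*$, and that centers 2 and 3 are at distance at least $R/2+2g$ from $\mu_2^*$. So center 3 is the nearest to $\mu_3^*$, and center 1 is the nearest to $\mu_2^*$, each by a margin of at least
\[
m_t=\min\{0.4R,\ g+(t-1)/100\}.
\]
By Lemmas~\ref{lem:share} and~\ref{lem:moment}, assigning these two clusters entirely to those two centers changes each update by at most $\epsilon_t=C\nu\sqrt Ne^{-m_t^2/16}$. Since $T\nu=O(R^2)$ and $g\ge\nu^{3/4}/20$, we have $\sum_{t\le T}\epsilon_t=o(1)$.

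The pull of cluster 1 on any center has norm at most $1.6R$. Using $\nu/N\ge1$, we obtain
\begin{align}
\|\mu_3^+-\mu_3^*\|&\le(1-\eta)\|\mu_3-\mu_3^*\|+\eta\frac R{50},\qquad
\|\mu_1^+\|\le\Big(1-\frac\eta N\Big)\|\mu_1\|+\frac\eta N\cdot\frac R{50},\label{eq:tri13}\\
\mu_2^+&=\mu_2+\frac{\eta P_{12}}{100N}(\mu_1^*-\mu_2)+\xi_t,\qquad\|\xi_t\|\le\frac\eta{100N}+\epsilon_t .\label{eq:tri2}
\end{align}
The bounds \eqref{eq:tri13} give the first two parts of \eqref{eq:tri} at time $t+1$. Moving towards $\mu_1^*$ does not increase the distance to the convex set $\Sigma$, and the errors $\xi_t$ add up to at most $11\le g/2$. This gives the third part.

For $30N/\eta\le t\le T$, both maxima in \eqref{eq:tri} equal $R/20$. Centers 1 and 3 are then at distance at least $0.95R$ from $\mu_1^*$, and center 2 is within $0.88R$ of it. So $P_{12}\ge1/2$, and \eqref{eq:tri2} gives
\begin{equation}\label{eq:tri3}
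\|\mu_2^+-\mu_1^*\|\le\Big(1-\frac\eta{200N}\Big)\|\mu_2-\mu_1^*\|+\frac\eta{200N}\cdot\frac R{50}.
\end{equation}
Since $0.88e^{-4.8}+1/50<1/20$, at time $T$ centers $1,2,3$ are within $R/20$ of $\mu_2^*,\mu_1^*,\mu_3^*$ respectively. In any such state all margins are at least $0.9R$, so \eqref{eq:tri13} and \eqref{eq:tri3} still hold. They show that the next state has the same property. Hence the iterates do not converge to $\mu^*$. \qed

\subsection{Proof of Proposition~\ref{prop:square}}

Let $A=\max\{100,10C_1+10\}$. Constants in $O(\cdot)$ may depend on $A$. The constant $C$ of the proposition is chosen last, so that $\Lambda$ and $R/\Lambda\ge\sqrt\ell/\Lambda$ are as large as needed. Put
\[
\Delta=\Lambda/1000,\qquad p=e^{-0.13\Lambda^2},\qquad q=e^{-0.15\Lambda^2},
\]
and note that $\tau\le q^2$.

\medskip\noindent
\emph{Step 1: the mixture.} Random sign vectors and Hoeffding's inequality give unit vectors $z_1,\dots,z_N\in\bR^n$ with $|\ip{z_k,z_l}|\le0.1$ for $k\ne l$ and $n=O(\log N)$. Let $m=\bE\max_k\ip{Z,z_k}$. By Sudakov's bound we can choose $N$ so that $m\ge A\Lambda$, while $m^2$, $n$ and $\log N$ are $O(\Lambda^2)$. Choose a depth $D$ and a relative weight $\omega$ as follows.
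\begin{enumerate}
\item[(A)] If $\nu\ge e^{0.14\Lambda^2}$, take $D=1$ and $\omega=1$.
\item[(B)] Otherwise, if $\kappa\ge e^{\Lambda^2}$, take $D=1$ and $\omega=q$.
\item[(C)] Otherwise $\ell\ge e^{\Lambda^2}$, so $R\ge e^{\Lambda^2/2}$. Take $D=\lceil1/q\rceil$ and $\omega=1$.
\end{enumerate}
We work in $\bR^2\oplus(\bR^n)^D$, of dimension $d'=2+nD$. Let $z_k^{(j)}$ be the copy of $z_k$ in the $j$th block $\bR^n$, and let $W_j=\max_k\ip{Z,z_k^{(j)}}$.

Each component $v$ will have a parent $f(v)$ and a unit vector $\theta_v$ with $\mu_v^*=\mu_{f(v)}^*+R\theta_v$. Four components, the \emph{corners}, form a square of side $R$ in $\bR^2$. The parent of a corner is the next corner in cyclic order. If $u$ is a corner and $v$ is the corner with $f(v)=u$, give $u$ another $N$ children, of \emph{level} 1, with directions $-\frac35\theta_v+\frac45z_k^{(1)}$. For $1\le j<D$, give each component of level $j$ a total of $N$ children of level $j+1$, with directions $z_k^{(j+1)}$. Corners have relative weight $1$ and all other components have relative weight $\omega$.

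The dimension and the logarithm of the number of components are $O(D\Lambda^2)\le\ell$, and $1/\omega\le\kappa$. We always have $\theta_v\perp\theta_{f(v)}$. Two means that are not parent and child are at distance at least $1.07R$. To see this, consider the tree formed by a corner and the levels below it. Within a tree, an ancestor at least two levels up is at distance at least $\sqrt2R$, and two branches differ by at least $0.8\sqrt{1.8}\,R$ in some block. For different trees, the projections to $\bR^2$ are at least $\sqrt{1.36}\,R$ apart, except for adjacent corners. So $R_{\min}=R$, and the mixture belongs to the class defining $\rho$.

Start each center near the midpoint of the edge to its parent:
\[
\mu_v^0=\mu_{f(v)}^*+(R/2+\Delta_v)\theta_v,\qquad
\Delta_v=\begin{cases}\Delta&\text{for corners},\\0.8(m-\Lambda)&\text{at level }1,\\0.1m&\text{at higher levels}.\end{cases}
\]
Then $\cE(\mu^0)=R/2-\Delta$. Let $\tilde\mu$ be the relabeling of $\mu^*$ with $\tilde\mu_v=\mu^*_{f(v)}$ for corners and $\tilde\mu_v=\mu_v^*$ otherwise. We will show that $\mu^t\to\tilde\mu$.

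By the rotational symmetry of the square, $x=\|\mu_v-\mu_{f(v)}^*\|$ is the same for the four corners at all times. Say that the corners are \emph{in transit} if
\[
x\ge R/2-m\qquad\text{and}\qquad\|\mu_v-\mu_v^0\|\le2(R/2+\Delta-x).
\]
Say that a level is \emph{in place} if all its centers are within $1$ of their starting points. In both situations the centers concerned are within $3m$ of their midpoints.

\medskip\noindent
\emph{Step 2: only two clusters act on a center.} Suppose that
\begin{equation}\label{eq:near}
\text{every center is within $R/100$ of its midpoint.}
\end{equation}
For $u\notin\{v,f(v)\}$ we then have $\|\mu_v-\mu_u^*\|-a_u\ge R_{uv}/25$. This follows from $\theta_u\perp\theta_v$ if $v=f(u)$, and from $R_{uv}\ge1.07R$ otherwise. By Lemmas~\ref{lem:share} and~\ref{lem:moment}, both $P_{uv}$ and $\|V_{uv}\|$ are at most $2R_{uv}\sqrt\kappa\,e^{-R_{uv}^2/10000}\le e^{-\ell}\tau$. Their sums over $u$, or over $v$, are thus at most $\tau$.

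For $u\in\{v,f(v)\}$, Lemma~\ref{lem:moment} gives $\|V_{uv}\|\le0.51R+1$, and $\|V_{uv}\|\le qR$ if $P_{uv}\le q$. In particular, no center moves more than $2\nu$ in one step.

\medskip\noindent
\emph{Step 3: the shares.} Under \eqref{eq:near} we prove three estimates.
\begin{enumerate}
\item[(i)] If level $j$ is in place, then $P_{f(v),v}\le q$ for each $v$ of level $j$.
\item[(ii)] If levels $j$ and $j+1$ are in place, then $P_{vv}\le q$ for each $v$ of level $j$.
\item[(iii)] If level 1 is in place and the corners are in transit, then $P_{vv}\le q$ and $P_{f(v),v}\ge p$ for each corner $v$.
\end{enumerate}
Fix a cluster $u$ and write $X=\mu_u^*+Z$. Put $\vartheta_u=-\theta_u$, and $\vartheta_v=\theta_v$ for the children $v$ of $u$. For these centers define the score
\[
S_v=\ip{Z,\vartheta_v}-\big(\|\mu_v-\mu_u^*\|-R/2\big).
\]
The event $\Omega=\{\|Z\|\le\sqrt{d'}+\Lambda\}$ has probability at least $1-e^{-\Lambda^2/2}$. On it, $(\|Z\|+3m)^2/R=O(D\Lambda^2/R)\le\Delta$ in all three cases. For any unit vector $\vartheta$ and any $\zeta$,
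\[
0\le\|(R/2)\vartheta+\zeta\|-R/2-\ip{\vartheta,\zeta}\le\|\zeta\|^2/R .
\]
Suppose $\mu_v-\mu_u^*=(R/2)\vartheta_v+\xi$ with $\|\xi\|\le3m$. Applying this inequality with $\zeta=\xi$ and $\zeta=\xi-Z$ shows that, on $\Omega$, the distance $\|X-\mu_v\|$ is within $\Delta$ of $R/2-S_v$. So for two such centers, on $\Omega$,
\begin{equation}\label{eq:score}
S_{v'}\ge S_v+3\Delta\quad\Longrightarrow\quad w_v(X;\mu)\le\omega^{-1}e^{-\Delta R/4}\le q^2/N .
\end{equation}

For (i), take $u=f(v)$, and let $v$ have index $k$ among its siblings of level $j$. The best score among them exceeds $S_v$ by at least $0.8(W_j-\ip{Z,z_k^{(j)}})-2$. The bracket is 2-Lipschitz with mean $m$, so it is at least $m/2$ outside an event of probability $e^{-m^2/32}$. By \eqref{eq:score}, $P_{uv}\le e^{-m^2/32}+e^{-\Lambda^2/2}+q^2\le q$.

For (ii), take $u=v$. The best score of a child exceeds $S_v$ by at least $W_{j+1}+\ip{Z,\theta_v}-0.9m-2$. This is 2-Lipschitz with mean $0.1m-2$. It is below $3\Delta$ with probability at most $e^{-(0.05m)^2/8}\le e^{-3\Lambda^2}$, and we conclude in the same way.

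For (iii), let $u=f(v)$ with $v$ a corner. The variables $Z'=-\ip{Z,\theta_u}$, $Z''=\ip{Z,\theta_v}$ and $W_1$ are independent. Since $x\le R/2+\Delta$ and $a_u\ge R-x$, we have $S_u\le Z'+\Delta$ and $S_v\ge Z''-\Delta$. The best score $S$ of a level 1 child of $u$ satisfies
\[
\big|S-\big(0.8\Lambda-0.6Z''+0.8(W_1-m)\big)\big|\le1 .
\]
If $S<S_u+3\Delta$, then $0.8(W_1-m)-0.6Z''-Z'<-0.79\Lambda$. The left side is centered and $\sqrt2$-Lipschitz. Hence
\[
P_{uu}\le e^{-0.156\Lambda^2}+e^{-\Lambda^2/2}+q^2\le q .
\]
Next, the event $\{Z''\ge0.505\Lambda,\ Z'\le0,\ W_1\le m+2\}$ has probability at least $e^{-0.128\Lambda^2}$. On it, $S_v-S\ge0.008\Lambda-\Delta-2.6\ge3\Delta$ and $S_v-S_u\ge3\Delta$. By \eqref{eq:score} and Step 2,
\[
P_{uv}\ge\tfrac12\big(e^{-0.128\Lambda^2}-e^{-\Lambda^2/2}\big)-\tau\ge p .
\]

\medskip\noindent
\emph{Step 4: the trajectory.} Assume \eqref{eq:near} and the hypotheses of (iii). For a corner $v$, with $P=P_{f(v),v}\ge p$, Lemma~\ref{lem:moment} and Step 2 give
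\[
\mu_v^+=\mu_v+\eta P(\mu_{f(v)}^*-\mu_v)+\eta\xi,\qquad\|\xi\|\le P\sqrt{2\log(1/p)}+qR+\tau\le Px/4 .
\]
Consequently
\begin{equation}\label{eq:corner}
x-x^+\ge\tfrac34\eta Px\ge0.3p\nu,\qquad\|\mu_v^+-\mu_v\|\le\tfrac54\eta Px\le2(x-x^+).
\end{equation}
Let $L'$ be the value of $L$ for the mixture we have built. This mixture satisfies \eqref{eq:sep}. By Theorem~\ref{th:main}(b), applied with $\tilde\mu$ as the true parameter, it suffices to reach a state with
\begin{equation}\label{eq:target}
\max_v\|\mu_v-\tilde\mu_v\|\le R/2-C_1\sqrt{L'} .
\end{equation}

In case (A), one step is enough. It gives $x\le R/2+\Delta-0.3e^{0.01\Lambda^2}$. A component $v$ of level 1 has no children, so $P_{vv}\ge1-\tau$, and (i) gives $a_v^1\le R/2-\nu/4$. Since $L'=O(\Lambda^2)$, \eqref{eq:target} holds.

In cases (B) and (C), two of the three numbers defining $L'$ are at most $\Lambda^2$, so $L'\le\Lambda^2$. Put $T=\lceil4m/(p\nu)\rceil$. Then $T\nu\le e^{0.145\Lambda^2}$, and hence $3q\nu T\le1/2$. We claim the following for every $t\le T$ such that the corners were in transit at all earlier times:
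\begin{quote}
at time $t$, level 1 is in place, and every non-corner center $v$ is within $R/100$ of its midpoint and satisfies $a_v\le R/2-0.1m+1$.
\end{quote}
Granting this, \eqref{eq:corner} shows that the corners remain in transit until the first time at which $x<R/2-m$, and that this time is at most $T$. At that time \eqref{eq:target} holds, because $0.1m-1\ge C_1\Lambda$.

In case (B) the claim follows by induction. By (i) and $\omega=q$, a center of level 1 moves at most $3q\nu$ per step, and so at most $1/2$ in total.

In case (C) we have $m+2\nu T\le R/100$. So \eqref{eq:near} holds up to time $T$, by Step 2 and induction. Let $t_j$ be the first time at which level $j$ is not in place. Suppose that $j<D$ and $t_j\le T$. By (i) and (ii), a center of level $j$ moves at most $3q\nu$ per step until time $\min\{t_j,t_{j+1}\}$, and so at most $1/2$ in total. Afterwards it moves at most $2\nu$ per step. Hence $t_j\ge t_{j+1}+1/(4\nu)$. If $t_1\le T$, repeating this gives $D-1\le4\nu T\le4e^{0.145\Lambda^2}$, which is false. So level 1 is in place up to time $T$.

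It remains to bound $a_v$ at the higher levels. As long as $a_v$ and $a_{f(v)}$ are at most $R/2-0.1m+1$, Lemma~\ref{lem:share} gives $P_{f(v),v}\le e^{-(0.2m-2)^2/8}\le q$. By \eqref{eq:own} and Step 2, $a_v$ then grows by at most $3q\nu$ per step. It grows by at most $1/2$ in total, and the claim follows by induction.

\medskip\noindent
\emph{Step 5: a start that reaches no global maximizer.} By Theorem~\ref{th:main}, each global maximizer attracts a neighborhood of itself. The update is continuous, so the sets of initializations attracted to the different global maximizers are open and disjoint. The convex set $\{\mu:\cE(\mu)\le R/2-\Delta\}$ meets two of them, at $\mu^*$ and at $\mu^0$. Being connected, it is not covered by their union. \qed

\subsection{Proof of Theorem~\ref{th:sep}}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Let $G_i=\bE[w_i(X;\mu)(X-\mu_i)]$. By Jensen's inequality,
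\[
\KL(\mu)-\KL(\mu+\xi)\ge Q(\mu+\xi|\mu)-Q(\mu|\mu)=\sum_i\Big(\ip{G_i,\xi_i}-\tfrac12\|\xi_i\|^2\,\bE w_i\Big).
\]
For $\xi_i=us_iG_i$ with $0\le u\le1$, every term is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sep}(a)]
Let $k=\lfloor\ell/9\rfloor$ and $n=8k$. If $c$ is small, then $k$ is large and $R^2\le k/10$. For $g,z\in\mathbb F_2^k$ write $\chi_g(z)=(-1)^{\ip{g,z}}$.

Choose $g_1,\dots,g_n$ so that for each $z\ne0$ at least $n/4$ of the signs $\chi_{g_j}(z)$ are negative. By Hoeffding's inequality, a uniformly random choice fails with probability at most $2^ke^{-n/8}<1$. Replacing a zero $g_j$ by a nonzero vector preserves this property, so we may assume that all $g_j\ne0$. Put $\alpha=R/\sqrt n$ and $\delta=2^{-k/4}$, so that $\delta\le\alpha\le1$. Define
\[
\Gamma(g)=2^{-k}\sum_z\chi_g(z)\exp\Big(\alpha^2\sum_{j=1}^n\chi_{g_j}(z)\Big).
\]
We have $\sum_g\Gamma(g)=e^{R^2}$ and $\Gamma(0)>0$. So some $g_0\ne0$ satisfies $\Gamma(g_0)\le e^{R^2}/(2^k-1)$.

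Let $D_z=\operatorname{diag}(\chi_{g_0}(z),\dots,\chi_{g_n}(z))$. To $y\in\bR^{n+1}$ associate the $2^k$ equally weighted centers $\mu_z=D_zy$. Write $p_y$ for their mixture density and $\KL(y)$ for the divergence. The truth and the start are
\[
y^*=(\delta,\alpha,\dots,\alpha),\qquad y^0=(-\delta,\alpha,\dots,\alpha).
\]
Then $R_{\min}\ge2\alpha\sqrt{n/4}=R$, $n+1\le d$ and $2^k\le M$. The initial error is $2\delta\le e^{-c\ell}$. By symmetry, all iterates have the form $(D_zy^t)_z$ and satisfy $\bE w_z=2^{-k}$. Hence Lemma~\ref{lem:descent} applies at every step.

Since $\sum_zD_z=0$, Jensen's inequality gives $p_y\ge e^{-\|y\|^2/2}\phi$. Also $\int p_yp_{y'}/\phi=2^{-k}\sum_ze^{\ip{y,D_zy'}}$, which gives $\int(p_{y^*}-p_{y^0})^2/\phi=4\sinh(\delta^2)\Gamma(g_0)$. Therefore
\[
\KL(y^0)\le4e^{(R^2+1)/2}\sinh(\delta^2)\Gamma(g_0)\le20\,\delta^2e^{3R^2/2}2^{-k}<\delta^4/32 .
\]
On the other hand, suppose that $y_j=0$ for some $j\in\{0,\dots,n\}$. Testing against $\cos x_j$ gives
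\[
\|p_y-p_{y^*}\|_1\ge e^{-1/2}(1-\cos y_j^*)\ge\delta^2/4,
\]
so $\KL(y)\ge\delta^4/32$. By Lemma~\ref{lem:descent}, no coordinate of $y^t$ ever changes sign. A globally optimal limit would equal $D_zy^*$ for some $z$, and would have the sign pattern $(-,+,\dots,+)$. The last $n$ signs force $z=0$, which contradicts the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sep}(b)]
Put
\[
D=\sqrt{\log\kappa},\qquad\epsilon=\frac1{1+\kappa}\le e^{-D^2},\qquad\alpha=\frac R2,\qquad\delta=\frac{AR}D,
\]
where $A$ is a large constant. The constants $C$ below do not depend on $A$. Choosing the constant $c$ of the theorem small in terms of $A$, we may assume that $D$ is large, $\alpha\le D/4$ and $\delta\le1$. For $y\in\bR^2$ let
\[
q_y(x)=\tfrac12\big(\phi(x-y)+\phi(x+y)\big)=\phi(x)e^{-\|y\|^2/2}\cosh\ip{y,x}.
\]
Consider the four-component mixtures $p=(1-\epsilon)q_h+\epsilon q_y$, with centers $\pm h$ and $\pm y$. The truth $p^*$ has $h^*=(D,0)$ and $y^*=(\alpha,\delta)$, so $R_{\min}\ge R$. Start from $h^0=h^*$ and $y^0=(\alpha,-\delta)$; the initial error is $2\delta$.

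By the symmetry $x\mapsto-x$, the iterates keep the form $(\pm h,\pm y)$ and satisfy $\bE w_i\le1/2$. Since $s\le4$, Lemma~\ref{lem:descent} applies. Let $K_0$ be the initial divergence. We show that the divergence exceeds $K_0$ whenever $y_1y_2=0$. Then $y_1>0>y_2$ at all times, which excludes the optimal limits $y=\pm y^*$.

We have $q_{y^*}-q_{y^0}=2\phi(x)e^{-\|y^*\|^2/2}\sinh(\alpha x_1)\sinh(\delta x_2)$, and the initial density is at least $q_{h^*}/2$. Using $\sinh^2(\alpha t)/\cosh(Dt)\le2\alpha^2t^2e^{-D|t|/2}$, we get
\[
K_0\le8\epsilon^2e^{D^2/2-\alpha^2}\,\bE\frac{\sinh^2(\alpha Z_1)}{\cosh(DZ_1)}\,\bE\sinh^2(\delta Z_2)\le C\epsilon^2e^{D^2/2-\alpha^2}\frac{\alpha^2\delta^2}{D^3}.
\]
With $U=\epsilon e^{-\alpha^2/2}\delta^2/D$, this gives
\begin{equation}\label{eq:K0}
\sqrt{K_0}\le\frac CA\,Ue^{D^2/4}\sqrt D\qquad\text{and}\qquad\sqrt{K_0}\le C\epsilon e^{D^2/4}.
\end{equation}

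Suppose that $\KL(p^*\|p)\le K_0$, and let $S$ be the strip $\{|x_1|\le1/D\}$. Then $\int_Sp^*\le Ce^{-D^2/2}/D$. Since $|p-p^*|\le(\sqrt p-\sqrt{p^*})^2+2\sqrt{p^*}\,|\sqrt p-\sqrt{p^*}|$, the Cauchy--Schwarz inequality and \eqref{eq:K0} give
\begin{equation}\label{eq:strip}
\int_S|p-p^*|\le\sqrt{K_0}\,\Big(\sqrt{K_0}+2\Big(\int_Sp^*\Big)^{1/2}\Big)\le CU/A .
\end{equation}

Next we show that the heavy centers contribute little to \eqref{eq:strip}. We have
\[
\beta:=\|q_h-q_{h^*}\|_1\le2\big(\sqrt{2K_0}+2\epsilon\big)\le C\epsilon e^{D^2/4},
\]
which is small. So the unit disc about $h^*$ has $q_h$-mass bounded below. After replacing $h$ by $-h$ if necessary, this gives $\|h-h^*\|\le C$. Let $\psi(x)=\phi(x-h)-\phi(x-h^*)$. Then $\|\psi\|_1\ge\|h-h^*\|/C$. Integrating $\nabla\phi$ along the segment from $h^*$ to $h$ gives
\[
\int_{x_1\le1}|\psi|\le e^{-0.4D^2}\|h-h^*\|\le Ce^{-0.4D^2}\|\psi\|_1 .
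\]
Since $q_h(x)-q_{h^*}(x)=\frac12(\psi(x)+\psi(-x))$, we obtain $\beta\ge\|\psi\|_1-2\int_{x_1<0}|\psi|\ge\|\psi\|_1/2$. Hence
\[
\int_S|q_h-q_{h^*}|\le C\beta e^{-0.4D^2}\le C\epsilon e^{-0.15D^2}\le U/A,
\]
where we used $U/A\ge\epsilon e^{-D^2/32}D^{-3}$. Together with \eqref{eq:strip}, this gives $\epsilon\int_S|q_y-q_{y^*}|\le CU/A$.

Let $F(t)=\Pr(|Z_1+t|\le1/D)$. Then $\int_Sq_y=F(y_1)$, $\int_Sq_y\cos x_2=e^{-1/2}F(y_1)\cos y_2$, and $F(\alpha)\ge e^{-\alpha^2/2}/(CD)$. It follows that
\[
\Big|\frac{F(y_1)}{F(\alpha)}-1\Big|\le\frac{C\delta^2}A,\qquad\Big|\frac{F(y_1)}{F(\alpha)}\cos y_2-\cos\delta\Big|\le\frac{C\delta^2}A .
\]
If $y_2=0$, these imply $1-\cos\delta\le C\delta^2/A$, which is false for large $A$. If $y_1=0$, the first is false for large $A$, because $\alpha\ge1/2$ gives
\[
F(0)/F(\alpha)\ge e^{\alpha^2/2}/\cosh(\alpha/D)\ge e^{1/10}.
\]
Thus $\rho\le2\delta=2AR/\sqrt{\log\kappa}$.
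\end{proof}

\end{document}
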